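\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{\bf On the CR Nirenberg problem: the sharp threshold for density and infinitely many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the H\"older norms in which the Webster scalar curvatures of contact forms conformal to the standard one on $\S^{2n+1}$ are dense among the smooth functions that are positive somewhere. In the Folland--Stein scale $\Gamma_\beta$, density holds exactly for $\beta<2$ if $n=1$, and exactly for $\beta<4$ if $n\ge2$. In the Euclidean scale it holds in $C^{1,\alpha}$ for all $\alpha<1$ and fails in $C^2$. Below the threshold, the approximating function is smooth and is the curvature of infinitely many conformal contact forms. We also show that a single small perturbation near a given point produces infinitely many $s$-bump solutions for every $s\ge1$. The proofs use a minimax argument with many bubbles on an arc, a finite dimensional reduction, and blow up analysis.
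\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and earlier work}

The Nirenberg problem asks which functions on the round sphere are scalar curvatures of conformal metrics. Its CR counterpart is posed on the unit sphere $\S=\S^{2n+1}\subset\mathbb C^{n+1}$, $n\ge1$, with the standard contact form $\theta_0$. Up to a dimensional factor, $K$ is the Webster scalar curvature of $u^{2/n}\theta_0$ when
\begin{equation}\label{main}
Lu:=-\Delta_{\theta_0}u+\frac{n^2}{4}u=Ku^{p},\quad u>0\quad\text{on }\S,\qquad p=1+\frac2n .
\end{equation}
A solution can exist only if $K$ is positive somewhere. It must also satisfy the Kazdan--Warner type identity \cite{Ch}
\begin{equation}\label{KW}
\int_\S Y(K)\,u^{p+1}=0\quad\text{for every infinitesimal CR automorphism }Y .
\end{equation}
For example, let $e=(0,\dots,0,1)$, $k_*=\operatorname{Re}\zeta_{n+1}$ and $Y_*=e-\zeta_{n+1}\zeta$. Then
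\begin{equation}\label{Ystar}
Y_*k_*=1-\operatorname{Re}\zeta_{n+1}^2\ge 1-k_*^2>0\quad\text{on }\S\setminus\{\pm e\},
\end{equation}
so \eqref{main} has no solution for $K=1+\var k_*$, $\var>0$.

It is therefore natural to ask how large the set of solvable $K$ is. On the Riemannian sphere, density theorems go back to Y.\,Y.~Li \cite{Li}. Ndiaye \cite{N} obtained any finite number of solutions after a $C^{1,\alpha}$-small perturbation of a positive $C^2$ function.

On the CR sphere, existence criteria were found by Malchiodi--Uguzzoni \cite{MU} for $K$ close to a constant, by Afeltra \cite{A} for $n=1$, and by Qiang--Tang--Wang \cite{QTW1,QTW2} in all dimensions under flatness conditions at critical points. The work closest to ours is that of Tang--Wang--Zhang \cite{TWZ}. Given integers $k$ and $m$, they perturb $K$ near a given point so that \eqref{main} has at least $k$ solutions with $s$ bumps for each $2\le s\le m$. Their perturbation is small in $C^0$ and depends on $k$ and $m$. In particular they obtain density in $C^0$. We know of no density theorem for \eqref{main} in a stronger norm.

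\subsection{Main results}

Let $d(\zeta,\eta)=|1-\zeta\cdot\bar\eta|^{1/2}$, which is a metric on $\S$. Fix finitely many smooth vector fields spanning $\ker\theta_0$. For $\beta=k+\alpha$ with $k$ an integer and $0\le\alpha<1$, let $\|f\|_{\Gamma_\beta}$ be the sum of the sup norms of the derivatives of $f$ of order at most $k$ along these fields. If $\alpha>0$, add the $\alpha$-H\"older seminorms, with respect to $d$, of those of order $k$. For noninteger $\beta$ this is the Folland--Stein norm \cite{FS}. For integer $\beta$ it is the horizontal $C^\beta$ norm, not the Zygmund norm. The symbols $C^{k,\alpha}$ have their Euclidean meaning. Put
\[
\beta_1=2,\qquad \beta_n=4\quad\text{for }n\ge2 .
\]

\begin{thm}\label{thm1}
Let $n\ge1$.
\begin{itemize}
\item[(i)] Let $K_0\in C^\infty(\S)$ be positive somewhere, and let $0\le\beta<\beta_n$, $0<\alpha<1$, $\var>0$. There is $K\in C^\infty(\S)$ with
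\[
\|K-K_0\|_{\Gamma_\beta}+\|K-K_0\|_{C^{1,\alpha}}<\var
\]
for which \eqref{main} has infinitely many solutions. Moreover, for each $k$, all smooth functions in some $\Gamma_\beta$-neighborhood of $K$ admit at least $k$ solutions.
\item[(ii)] There are a smooth positive function $K_*$ and $\var>0$ such that \eqref{main} has no solution for any smooth $K$ with $\|K-K_*\|_{\Gamma_{\beta_n}}<\var$ or $\|K-K_*\|_{C^2}<\var$.
\end{itemize}
\end{thm}

\begin{cor}
Among the smooth functions that are positive somewhere, those for which \eqref{main} is solvable are $\Gamma_\beta$-dense if and only if $\beta<\beta_n$. In that range, those with at least $k$ solutions contain an open dense set, for every $k$.
\end{cor}

The next result removes the dependence on $k$ and $m$ from \cite[Theorem 1.1]{TWZ} and improves the norm. A \emph{bubble} is a solution of \eqref{main} with $K\equiv1$, and $E$ is the energy space of Section \ref{sec2}.

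\begin{thm}\label{thm2}
Let $K_0\in L^\infty(\S)$ be continuous near a point $a_0$ with $K_0(a_0)>0$, and let $\var>0$. There is $P\in C^0(\S)$, supported in $B(a_0,\var)$ and with $\|P\|_{C^0}<\var$, such that \eqref{main} with $K=K_0+P$ has, for every $s\ge1$, infinitely many solutions
\[
u_j=K_0(a_0)^{-n/2}(V_{j,1}+\dots+V_{j,s})+o(1)\quad\text{in }E\quad\text{as }j\to\infty .
\]
Here the bubbles $V_{j,1},\dots,V_{j,s}$ concentrate in $s$ disjoint subsets of $B(a_0,\var)$. If $K_0$ is smooth near $a_0$ and $\alpha<1$, one can take $\|P\|_{C^{0,\alpha}}<\var$, and $P$ can be taken smooth if in addition $n\ge2$.
\end{thm}

As observed in \cite{TWZ}, $C^1$-smallness at an arbitrary point is excluded by \eqref{KW}. The range $2\le\beta<4$ of Theorem \ref{thm1} comes from the following existence theorem, which assumes no symmetry.

\begin{thm}\label{thm3}
Let $n\ge2$ and $K\in C^\infty(\S)$. Suppose there are smooth coordinates $(z,t)\in\R^{2n}\times\R$ near an arc $\Sigma=\{0\}\times[-2,2]$, a constant $c_0>0$ and an integer $k_0\ge1$ such that
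\begin{itemize}
\item[$(K_1)$] $K(0,t)\ge1$ for $|t|\le2$, and $K(0,\pm2)>1$;
\item[$(K_2)$] $K(z,t)\le1-c_0|z|^2$ for $|t|\le1$ and $|z|\le c_0$;
\item[$(K_3)$] $k_0K(a)^{-n}$ is an integer at every critical point $a$ of $K$ with $K(a)>0$.
\end{itemize}
Then \eqref{main} has infinitely many solutions. For each $k$, every smooth function sufficiently $C^1$-close to $K$ admits at least $k$ solutions.
\end{thm}

\begin{rem}
The solutions in Theorem \ref{thm3} are obtained as weak limits and are distinguished by their energies. We make no claim about their number of bumps.
\end{rem}

\subsection{Plan of the paper and ideas of the proofs}

A $\Gamma_2$-small perturbation cannot remove the horizontal Hessian of $K_0$ at a nondegenerate maximum. Flatness conditions such as those of \cite{TWZ,QTW2} are therefore out of reach when $\beta\ge2$. The vertical variable has weight two, however, and flattening $K_0$ along a vertical arc of length $\ell$ costs only $O(\ell^{2-\beta/2})$ in $\Gamma_\beta$. This produces the ridge of Theorem \ref{thm3}.

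On the ridge we place $N$ bubbles of scale $\mu$. The Hessian raises their energy by about $N\mu^2$, and their interaction lowers it by about $N(N\mu^2)^n$. For $n\ge2$ this gives a minimax level slightly above the energy of $N$ bubbles. Condition $(K_3)$ prevents such a level from being carried by bubbles alone.

The idea that the interaction of many bubbles eventually dominates is due to Bahri--Coron \cite{BC}. Wei--Yan \cite{WY} used the number of bubbles as a parameter for radial $K$. We obtain Palais--Smale sequences with additional Pohozaev identities by a device of Jeanjean \cite{J}. Theorem \ref{thm2} uses the reduction of \cite{MU} on a sequence of shrinking balls, as was done for Yamabe problems in \cite{BM,AP}. The blow up argument for $n=1$ follows the Pohozaev method of Schoen and Li \cite{Li}; see \cite{PR,A,QTW1} for CR versions. We give it in full because only a $\Gamma_2$ bound is available.

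Section \ref{sec2} collects the tools. Section \ref{sec3} proves Theorem \ref{thm3}, and Section \ref{sec4} constructs multi-bump solutions. Section \ref{sec5} contains the nonexistence results and the proofs of Theorems \ref{thm1} and \ref{thm2}.

\subsection*{Notation}
\begin{itemize}
\item $Q=2n+2$, and $q=(p+1)/p\in(1,2)$. The $L^r$ norm is $\|\cdot\|_r$.
\item $\H^n$ has points $\xi=(z,t)$, $z=x+iy$, and product $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}z\cdot\bar z')$. Its norm is $|\xi|=(|z|^4+t^2)^{1/4}$, and $\delta_\lambda\xi=(\lambda z,\lambda^2t)$.
\item $X_j=\pa_{x_j}+2y_jT$, $Y_j=\pa_{y_j}-2x_jT$, $T=\pa_t$, $\nabla_\H=(X_j,Y_j)_j$, and $\Delta_\H=\frac14\sum(X_j^2+Y_j^2)$.
\item $B(a,r)$ is a metric ball in $\S$ or $\H^n$, and $B_r=B(0,r)\subset\H^n$. The letters $c,C$ denote positive constants.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Known facts}

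Let $E$ be the completion of $C^\infty(\S)$ in the norm $\|u\|^2=\int uLu$, and set
\[
I(u)=I_K(u)=\frac12\|u\|^2-\frac1{p+1}\int Ku_+^{p+1}.
\]
For bounded $K$, every nonzero critical point of $I$ is positive and continuous, and it is smooth if $K$ is \cite{FS,JL1}. The operator $G=L^{-1}$ has kernel $G(\zeta,\eta)=c_nd(\zeta,\eta)^{-2n}$ \cite{Ge}.

A \emph{Cayley chart} $\Cay_a:\H^n\to\S\setminus\{-a\}$ is the map
\[
(z,t)\mapsto\Big(\frac{2z}{1+|z|^2-it},\frac{1-|z|^2+it}{1+|z|^2-it}\Big)
\]
followed by a unitary map taking $e$ to $a$. Put $\Lambda=2^n((1+|z|^2)^2+t^2)^{-n/2}$. The substitution $u\mapsto\Lambda\cdot(u\circ\Cay_a)$ turns \eqref{main} into $-\Delta_\H u=(K\circ\Cay_a)u^p$. With the volume of $\S$ suitably normalized, it preserves the energy norm and the $L^{p+1}$ norm. We keep the symbols $E$, $I$, $G$ on $\H^n$, where $G(\xi,\eta)=c|\eta^{-1}\xi|^{-2n}$.

We use the following results.
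\begin{itemize}
\item[(F1)] \cite{JL2}. The bubbles on $\H^n$ are $U_{b,\mu}(\xi)=\mu^{-n}U(\delta_{1/\mu}(b^{-1}\xi))$, where $U$ is a constant multiple of $\Lambda$. On $\S$ they are
\[
V_{a,\mu}(\zeta)=c\mu^n\big|1-\sqrt{1-\mu^2}\,\zeta\cdot\bar a\big|^{-n}\asymp\mu^n\big(\mu+d(\zeta,a)\big)^{-2n},\qquad0<\mu\le1.
\]
Put $m=\int U^{p+1}$ and $\kappa=I_1(U)=m/Q=m/q-m/2$. The sharp Sobolev inequality, in dual form, is
\begin{equation}\label{HLS}
\int fGf\le m^{1-2/q}\|f\|_q^2 .
\end{equation}
\item[(F2)] \cite{MU}. The solutions $v\in E$ of $-\Delta_\H v=pU^{p-1}v$ are spanned by the $2n+2$ derivatives of $U_{b,\mu}$ in $(b,\mu)$ at $(0,1)$.
\item[(F3)] \cite{Ci,Ga}, the CR version of Struwe's theorem. The level of a nonnegative Palais--Smale sequence of $I_1$ is a nonnegative integer multiple of $\kappa$.
\item[(F4)] \cite{CLMR}. Every positive solution of $-\Delta_\H u=u^3$ on $\H^1$ is a bubble.
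\end{itemize}

\subsection{The structure of minimax values}

\begin{lem}\label{minimax}
Let $K$ be smooth, $D$ a compact convex body in a Euclidean space, and $\gamma_0\in C(D,E)$. Suppose that
\[
c:=\inf\Big\{\max_DI\circ\gamma:\ \gamma\in C(D,E),\ \gamma=\gamma_0\text{ on }\pa D\Big\}>\max_{\pa D}I\circ\gamma_0 .
\]
Then $c=I(u)+\kappa\sum_{i=1}^lK(a_i)^{-n}$, where $u$ is zero or a solution of \eqref{main}, $l\ge0$, and the $a_i$ are critical points of $K$, possibly repeated, with $K(a_i)>0$.
\end{lem}

\begin{proof}
\textbf{Step 1.} A contact vector field $Y$ is determined locally by the function $\theta_0(Y)$, which can be prescribed freely. Its flow $\phi_s$ preserves $\ker\theta_0$ and hence acts on $E$. By a change of variables,
\[
\mathcal P_Y(u):=\frac{d}{ds}\Big|_{s=0}I(u\circ\phi_s^{-1})=\int\mathcal Q_Y(u,\nabla_{\theta_0}u)-\frac1{p+1}\int\operatorname{div}(KY)u_+^{p+1}.
\]
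Here $\mathcal Q_Y$ is a quadratic form with smooth coefficients. Both $\mathcal Q_Y$ and $\operatorname{div}Y$ vanish on any open set where $Y$ agrees with an element of $\mathfrak u(n+1)$. At a smooth critical point $u$ we have $\mathcal P_Y(u)=-I'(u)[Yu]=0$.

Let $Y^1,Y^2,\dots$ enumerate the contact fields with $\theta_0(Y)=\chi\,\theta_0(A)$, where $A$ runs over a basis of $\mathfrak u(n+1)$ and $\chi$ over a countable family of cutoffs. We choose the family so that every neighborhood of every point supports some $\chi$ equal to $1$ near that point.

Fix $j$. For $s\in\R^j$ let $\phi_s$ be the composition of the flows of $Y^1,\dots,Y^j$ at times $s_1,\dots,s_j$, and put $J(s,u)=I(u\circ\phi_s^{-1})$. After changing variables, $s$ enters only through smooth coefficients, so $J\in C^1(\R^j\times E)$. The map $(s,u)\mapsto u\circ\phi_s^{-1}$ is continuous into $E$. Hence the minimax value of $J$ over maps equal to $(0,\gamma_0)$ on $\pa D$ is again $c$.

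Apply \cite[Theorem 2.8]{W} to almost optimal maps of the form $(0,\gamma)$. It gives a Palais--Smale sequence $(s_k,u_k)$ for $J$ at level $c$ with $s_k\to0$. The sequence $u_k$ is bounded, because $J-\frac1{p+1}\pa_uJ[u]=\frac1Q\|u\circ\phi_s^{-1}\|^2$. We may therefore replace $s_k$ by $0$. A diagonal argument in $j$ yields
\[
I(u_k)\to c,\qquad I'(u_k)\to0,\qquad\mathcal P_{Y^i}(u_k)\to0\quad\text{for every }i .
\]

\textbf{Step 2.} Along a subsequence $u_k\rightharpoonup u$, and $I'(u)=0$. By the Brezis--Lieb lemma, $v_k=u_k-u$ is a Palais--Smale sequence at level $c-I(u)$. Its negative part tends to $0$ in $E$. Let $\nu$ be the weak limit of the measures $|v_k|^{p+1}$. Testing $I'(v_k)$ with $\chi^2v_k$, for smooth $\chi$, gives $\|\chi v_k\|^2\to\int\chi^2K\,d\nu$. Therefore
\[
\Big(\int|\chi|^{p+1}d\nu\Big)^{2/(p+1)}\le C\int\chi^2K\,d\nu .
\]
As in Lions' concentration lemma, it follows that $\nu$ is a finite sum of atoms $\nu_a\delta_a$ with $K(a)>0$, and that $v_k\to0$ strongly away from the atoms. If $\chi$ isolates the atom $a$, then $K(a)^{n/2}\chi(v_k)_+$ is a Palais--Smale sequence of $I_1$. By (F3), $a$ contributes an integer multiple of $\kappa K(a)^{-n}$ to $c-I(u)$.

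Finally, let $Y^i$ equal $A$ near $a$ and vanish near the other atoms. Then
\[
0=\lim_k\mathcal P_{Y^i}(u_k)=\mathcal P_{Y^i}(u)-\frac{\nu_a}{p+1}(AK)(a)=-\frac{\nu_a}{p+1}(AK)(a).
\]
The fields $A$ span $T_a\S$, so $dK(a)=0$.
\end{proof}

\section{Construction of solutions from a ridge}\label{sec3}

In this section $n\ge2$ and $K$ satisfies $(K_1)$--$(K_3)$. Note that $K(0,t)=1$ for $|t|\le1$.

\subsection{A dual functional}

Let $\tilde K=\max\{K,1/2\}$, which equals $K$ near $\Sigma$. For $0\le f\in L^q$ put
\[
\Phi(f)=\frac1q\int\tilde K^{1-q}f^q-\frac12\int fGf .
\]

\begin{lem}\label{dual}
For $u\in E$ and nonnegative $f,f_i\in L^q$:
\begin{itemize}
\item[(a)] $I(u)\ge\Phi(\tilde Ku_+^p)$;
\item[(b)] $I(Gf)\le\Phi(f)+\frac1{p+1}\int(\tilde K-K)(Gf)^{p+1}$;
\item[(c)] $\Phi\big((\sum_if_i^2)^{1/2}\big)\le\sum_i\Phi(f_i)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), use $K\le\tilde K$ and $\frac12\|u\|^2\ge\int fu-\frac12\int fGf$ with $f=\tilde Ku_+^p$. For (b), use $\|Gf\|^2=\int fGf$ and Young's inequality $fu\le\frac1q\tilde K^{1-q}f^q+\frac1{p+1}\tilde Ku^{p+1}$ with $u=Gf$. For (c), let $f=(\sum f_i^2)^{1/2}$. Since $q<2$, and by the Cauchy--Schwarz inequality,
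\begin{equation}\label{pointwise}
f^q\le\sum_if_i^q,\qquad f(\zeta)f(\eta)\ge\sum_if_i(\zeta)f_i(\eta).
\end{equation}
The claim follows because the kernel $G$ is positive.
\end{proof}

\subsection{Test functions with many bubbles}

Let $N$ be even, and consider the convex polytope
\[
\D=\{y=(\lambda,t)\in[1/2,2]^N\times\R^N:\ -2\le t_1\le\dots\le t_N\le2\}.
\]
For $y\in\D$ and $0<\mu<1$ put $b_i=(0,t_i)\in\Sigma$ and
\[
f_i=\lambda_iV_{b_i,\mu}^p,\qquad\gamma_0(y,\mu)=G\Big[\Big(\sum_{i=1}^Nf_i^2\Big)^{1/2}\Big].
\]
The map $\gamma_0$ is continuous into $E$, and
\begin{equation}\label{below}
0\le\gamma_0(y,\mu)\le2\sum_iV_{b_i,\mu}.
\end{equation}

\begin{lem}\label{upper}
There are $C_1,c_1>0$, independent of $N$, such that for $N\mu^2\le1$,
\begin{align*}
I(\gamma_0(y,\mu))&\le N\kappa+C_1N\mu^2-c_1N(N\mu^2)^n&&\text{if }y\in\D,\\
I(\gamma_0(y,\mu))&\le N\kappa+C_1N\mu^2-c_1&&\text{if }y\in\pa\D .
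\end{align*}
\end{lem}

\begin{proof}
All constants in this proof are independent of $N$.

\textbf{Step 1: one bubble.} Let $b\in\Sigma$, and expand $\tilde K^{1-q}$ to first order in $\zeta-b$. The component of $\zeta-b$ along $\mathbb Cb$ and the quadratic remainder are both $O(d(\zeta,b)^2)$. The orthogonal component integrates to zero against $V_{b,\mu}^{p+1}$ by symmetry. Since $\int d(\cdot,b)^2V_{b,\mu}^{p+1}\le C\mu^2$, we get
\[
\Phi(f_i)\le m\Big(K(b_i)^{1-q}\frac{\lambda_i^q}q-\frac{\lambda_i^2}2\Big)+C\mu^2 .
\]
The function $m(\lambda^q/q-\lambda^2/2)$ has the strict maximum $\kappa$ at $\lambda=1$. By $(K_1)$, $\Phi(f_i)\le\kappa+C\mu^2$. If $\lambda_i\in\{1/2,2\}$ or $t_i=\pm2$, this improves to $\kappa+C\mu^2-c$.

\textbf{Step 2: two bubbles.} Let $i\ne j$, $f=(f_i^2+f_j^2)^{1/2}$ and $\rho=d(b_i,b_j)$. We claim that
\begin{equation}\label{pair}
\Phi(f)\le\Phi(f_i)+\Phi(f_j)-c\min\{1,(\mu/\rho)^{2n}\}.
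\end{equation}
Both inequalities in \eqref{pointwise} hold everywhere, so it suffices to find a gain in one of them on a subset. Fix $C_0$ so large that $\rho\ge C_0\mu$ implies $f_j\le f_i/4$ on $B(b_i,\mu)$ and $f_i\le f_j/4$ on $B(b_j,\mu)$.

If $\rho\ge C_0\mu$, then for $\zeta\in B(b_i,\mu)$ and $\eta\in B(b_j,\mu)$,
\[
f(\zeta)f(\eta)-f_i(\zeta)f_i(\eta)-f_j(\zeta)f_j(\eta)\ge\tfrac12f_i(\zeta)f_j(\eta)\ge c\mu^{-2n-4}.
\]
Integrating against $G\ge c\rho^{-2n}$ gives the gain $c(\mu/\rho)^{2n}$. If $\rho<C_0\mu$, then $f_i\asymp f_j\asymp\mu^{-n-2}$ on $B(b_i,\mu)$. There $f_i^q+f_j^q-f^q\ge c\mu^{-Q}$, which gives the gain $c$. This proves \eqref{pair}.

\textbf{Step 3: summation.} The function $\tilde K-K$ vanishes near $\Sigma$. By \eqref{below}, the last term in Lemma \ref{dual}(b) is at most $C(N\mu^n)^{p+1}\le CN\mu^2$. Also $d(b_i,b_j)^2\le C|t_i-t_j|$. For any family $\mathcal F$ of disjoint pairs of indices, Lemma \ref{dual} and \eqref{pair} now give
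\[
I(\gamma_0(y,\mu))\le\sum_i\Phi(f_i)+CN\mu^2-c\sum_{\{i,j\}\in\mathcal F}\min\Big\{1,\frac{\mu^{2n}}{|t_i-t_j|^n}\Big\}.
\]
At least $N/4$ of the pairs $\{2k-1,2k\}$ satisfy $t_{2k}-t_{2k-1}\le16/N$. This proves the first estimate. On $\pa\D$, either the improved bound of Step 1 applies to some $i$, or $t_i=t_{i+1}$ for some $i$ and we use that pair. This proves the second.
\end{proof}

Define $\mu_1$ by $c_1N^n\mu_1^{2n-2}=2C_1$, and put
\[
\delta_N=C_1N\mu_1^2=CN^{-1/(n-1)} .
\]
Fix an even $N$ so large that $N\mu_1^2\le1$ and $\delta_N<c_1$. For $0<\mu\le\mu_1$, Lemma \ref{upper} gives
\begin{equation}\label{faces}
I(\gamma_0(y,\mu))\le N\kappa+C_1N\mu^2,\qquad I(\gamma_0(y,\mu))<N\kappa\quad\text{if }y\in\pa\D\text{ or }\mu=\mu_1 .
\end{equation}
For the rest of this section, constants may depend on $N$.

\subsection{A lower bound for the energy}

Choose disjoint closed intervals $J_1<\dots<J_N$ in $(-1,1)$ with midpoints $t_i^*$, and let $a_i=(0,t_i^*)$. Take $r>0$ so small that on $B(a_i,3r)$ we have $t\in J_i$, $|z|\le c_0$ and $\tilde K=K$. Define
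\[
g=\min\Big\{1,\ r^{-2n}\operatorname{dist}\Big(\cdot,\bigcup_iB(a_i,r)\Big)^{2n}\Big\},\qquad\chi_i=(1-g)\mathbf 1_{B(a_i,2r)},\qquad\omega=\min_id(\cdot,a_i).
\]
The $\chi_i$ are continuous, they have disjoint supports, and $\sum\chi_i=1-g$. For $u\in E$ write $f=\tilde Ku_+^p$. Define continuous maps $F:E\to\R^{2N}$ and $H:E\to\R$ by
\[
F(u)=\Big(\int(\chi_if)^q-m,\ \int(t-t_i^*)(\chi_if)^q\Big)_{1\le i\le N},\qquad H(u)=\int\omega f^q .
\]

\begin{lem}\label{lower}
There are $h>0$ and $\var_N>0$ with the following property. If $F(u)=0$ and $H(u)\le h$, then $I(u)\ge N\kappa$. If moreover $H(u)=h$, then $I(u)\ge N\kappa+\var_N$.
\end{lem}

\begin{proof}
Let $w=g+|z|^2$ on $\bigcup B(a_i,2r)$ and $w=1$ elsewhere, and put $A=\int wf^q>0$. Assume $F(u)=0$ and $H(u)\le h\le1$. Since $w\le C\omega$, and $\omega\ge r$ where $g>0$,
\begin{equation}\label{small}
A\le Ch,\qquad\int_{\{g>0\}}f^q\le h/r,\qquad\int f^q\le Nm+h/r .
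\end{equation}

\textbf{Step 1.} On $B(a_i,2r)$, condition $(K_2)$ gives $\tilde K^{1-q}-\chi_i^q\ge c|z|^2+1-\chi_i\ge cw$. Elsewhere $\tilde K^{1-q}\ge c$. Hence
\begin{equation}\label{s1}
\int\tilde K^{1-q}f^q\ge Nm+cA .
\end{equation}

\textbf{Step 2.} The function $g^{1/(2n)}$ is Lipschitz. So if $g(\eta)<g(\zeta)/2$, then $d(\zeta,\eta)^{2n}\ge cg(\zeta)$. Consequently, for all $\zeta\ne\eta$,
\[
g(\zeta)G(\zeta,\eta)\le C+\sqrt{2g(\zeta)g(\eta)}\,G(\zeta,\eta).
\]
Now expand
\[
\int fGf=\sum_{i,j}\int\chi_if\,G(\chi_jf)+\int gf\,G((2-g)f).
\]
The terms with $i\ne j$ are at most $C\|f\|_1^2$. By the kernel estimate and \eqref{HLS}, the last integral is at most $C\|f\|_1^2+C\|\sqrt gf\|_q^2$. H\"older's inequality and \eqref{small} give
\[
\|\sqrt gf\|_q^2\le\Big(\int gf^q\Big)\Big(\int_{\{g>0\}}f^q\Big)^{2/q-1}\le CAh^{2/q-1}.
\]

\textbf{Step 3.} Since $n\ge2$, we have $p\le n$. Integrating in $z\in\R^{2n}$ gives $\int(w+A)^{-p}\le C\log(2+1/A)$. Thus
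\begin{equation}\label{L1}
\|f\|_1^2\le\Big(\int(w+A)f^q\Big)^{2/q}\Big(\int(w+A)^{-p}\Big)^{2/(p+1)}\le CA^{2/q}\log(2+1/A).
\end{equation}
As $2/q>1$ and $A\le Ch$, all error terms in Step 2 are absorbed by the term $cA$ in \eqref{s1} when $h$ is small. Fix such an $h$. Lemma \ref{dual}(a) then gives
\begin{equation}\label{deficit}
I(u)\ge N\kappa+cA+\frac12\sum_i\Big(m-\int\chi_if\,G(\chi_if)\Big).
\end{equation}
Each bracket is nonnegative by \eqref{HLS}. This proves the first assertion.

\textbf{Step 4.} Suppose the second assertion fails. Then there is a sequence with $F=0$, $H=h$ and $I\to N\kappa$. Along it, $A$ and the brackets in \eqref{deficit} tend to zero, and $\|f\|_1\to0$ by \eqref{L1}. Let $\nu_i$ be a weak limit of the measures $(\chi_if)^q$. It has mass $m$.

If $\nu_i$ is not a point mass, choose a ball $O$ with $\nu_i(\pa O)=0$ and $0<\nu_i(O)<m$. The $G$-interaction between the parts of $\chi_if$ inside and outside $O$ tends to zero. Indeed, the portion near $\pa O$ is small in $L^q$, and the rest contributes $O(\|f\|_1^2)$. Then \eqref{HLS} gives
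\[
m\le m^{1-2/q}\big(\nu_i(O)^{2/q}+(m-\nu_i(O))^{2/q}\big)<m,
\]
which is absurd.

So $\nu_i$ is a point mass. It lies on $\{z=0\}$ because $A\to0$, and on $\{t=t_i^*\}$ because $F=0$. Thus $\nu_i=m\delta_{a_i}$. Since $1-\sum\chi_i^q\le Cg$, we conclude that $H\le\sum_i\int\omega(\chi_if)^q+CA\to0$. This contradicts $H=h$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm3}}

\begin{lem}\label{link}
Let $\mu_0>0$ be small, and let $D=\D\times[\mu_0,\mu_1]$. Every $\gamma\in C(D,E)$ with $\gamma=\gamma_0$ on $\pa D$ meets the set $\mathcal B=\{F=0,\ H=h\}$.
\end{lem}

\begin{proof}
We first study the zeros of $F\circ\gamma_0(\cdot,\mu)$ for small $\mu$. At a zero, each ball $B(a_i,3r)$ contains some center $b_j$. Otherwise \eqref{below} would give $\int(\chi_if)^q=o(1)$. By the ordering of the $t_j$, all zeros lie in $\D'=[1/2,2]^N\times\prod J_i$.

On $\D'$ the centers are uniformly separated and $K(b_i)=1$. Therefore $\gamma_0-\sum\lambda_iV_{b_i,\mu}\to0$ in $E$ as $\mu\to0$, and
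\[
F\circ\gamma_0\to m\Big(\lambda_i^{p+1}\chi_i(b_i)^q-1,\ \lambda_i^{p+1}\chi_i(b_i)^q(t_i-t_i^*)\Big)_i,\qquad H\circ\gamma_0\to m\sum_i\lambda_i^{p+1}\omega(b_i),
\]
uniformly on $\D'$. The first limit has the single zero $\lambda_i=1$, $t_i=t_i^*$, which is nondegenerate. The second limit vanishes there. So for small $\mu_0$, the Brouwer degree of $F\circ\gamma_0(\cdot,\mu_0)$ on $\{y\in\operatorname{int}\D:H(\gamma_0(y,\mu_0))<h\}$ is $\pm1$.

Suppose that $\gamma$ misses $\mathcal B$, and let
\[
\Omega=\{(y,\mu)\in\operatorname{int}\D\times[\mu_0,\mu_1]:\ H(\gamma(y,\mu))<h\}.
\]
The map $F\circ\gamma$ has no zero in $\overline\Omega$ with $H\circ\gamma=h$, by assumption. It has no zero in $\overline\Omega$ with $y\in\pa\D$ or $\mu=\mu_1$, by \eqref{faces} and Lemma \ref{lower}. By homotopy invariance, its degree on the slices of $\Omega$ is independent of $\mu$. But this degree is $\pm1$ at $\mu_0$ and $0$ at $\mu_1$.
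\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\mu_0$ as in Lemma \ref{link} with $C_1N\mu_0^2<\var_N/4$. Let $c_N$ be the minimax value of Lemma \ref{minimax} for $D$ and $\gamma_0$. By \eqref{faces} and Lemmas \ref{lower} and \ref{link},
\[
\max_{\pa D}I\circ\gamma_0<N\kappa+\var_N/4,\qquad N\kappa+\var_N\le c_N\le N\kappa+\delta_N .
\]
Lemma \ref{minimax} and $(K_3)$ give a critical point $u_N$ of $I$ with
\[
I(u_N)\in[\var_N,\delta_N]+\frac{\kappa}{k_0}\mathbb Z .
\]
Since $\delta_N\to0$, we can choose a sequence of even $N$ for which the intervals $[\var_N/4,3\delta_N]$ are disjoint and contained in $(0,\kappa/k_0)$. The corresponding $u_N$ are nonzero and have distinct energies.

Now fix $k$ of these values of $N$, and let $K'$ be smooth and $C^1$-close to $K$. By \eqref{small}, $\int u_+^{p+1}$ is bounded on $\mathcal B$. So $I_{K'}-I_K$ is uniformly small on $\mathcal B$ and on $\gamma_0(D)$. Hence Lemma \ref{minimax} applies to $K'$, at a level in $N\kappa+[\var_N/2,2\delta_N]$.

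In the resulting formula $I_{K'}(u)\ge0$, so the number of points $a_i$ and the values $K'(a_i)^{-n}$ are bounded. As $K'\to K$ in $C^1$, the $a_i$ therefore approach critical points of $K$ at which $K>0$. By $(K_3)$, $I_{K'}(u)\in[\var_N/4,3\delta_N]+\frac\kappa{k_0}\mathbb Z$ when $K'$ is close enough to $K$. This gives $k$ distinct solutions.
\end{proof}

\section{Construction of multi-bump solutions}\label{sec4}

In this section we work on $\H^n$, for any $n\ge1$.

\begin{prop}\label{glue}
Let $O\subset\H^n$ be a ball, $s,l\ge1$ integers, $M\ge2$, $0<\alpha<1$ and $\delta>0$. There are $P\in C_c^\infty(O)$ and $\delta'>0$ such that:
\begin{itemize}
\item[(a)] $\|P\|_{C^l}<\delta$ if $n\ge2$ or $s=1$, and $\|P\|_{C^{0,\alpha}}<\delta$ otherwise.
\item[(b)] If $|K|\le M$ on $\H^n$ and $|K-1-P|\le\delta'$ on $O$, then $I_K$ has a positive critical point $u$ with $\|u-\sum_{i=1}^sU_i\|<\delta$. Here the $U_i$ are bubbles with $\int_{\H^n\setminus\Omega_i}U_i^{p+1}<\delta$, for disjoint balls $\Omega_i\subset O$.
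\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1: the perturbation.} Let $\phi=x_1+y_1t+\sum_{j\ge2}x_jy_j$. It grows at most like $|\xi|^3$, and $3<Q$. For $b=(x,y,t)$, the group law and the symmetries of $U$ give
\[
\Psi(b,\lambda):=\int\phi\,U_{b,\lambda}^{p+1}=m\Big(x_1(1-2\sigma\lambda^2)+y_1t+\sum_{j\ge2}x_jy_j\Big),\qquad\sigma=\frac1m\int y_1^2U^{p+1}.
\]
Thus $\Psi$ has a nondegenerate critical point at $(0,(2\sigma)^{-1/2})$. Let $\mathcal N$ be a small closed Euclidean ball around this point.

Choose disjoint balls $B(\xi_i,2r)\subset O$, $1\le i\le s$, and put $\Omega_i=B(\xi_i,r)$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For small $\mu$ set $\delta'=\mu^4$ and
\[
P(\xi)=\tau\sum_i\big((\chi\circ\delta_{1/R})\phi\big)\big(\delta_{1/\mu}(\xi_i^{-1}\xi)\big),
\]
where $\tau$ and $R$ are chosen as follows.
\begin{itemize}
\item If $n\ge2$ or $s=1$, take $R=r/\mu$ and $\tau=\tau_0\mu^3$. The polynomial $\mu^3\phi\circ\delta_{1/\mu}$ has bounded coefficients, so $\|P\|_{C^l}\le C\tau_0$. Fix $\tau_0>0$ so that (a) holds.
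\item Otherwise take $R=\log(1/\mu)$ and $\tau=\mu^{1+\alpha}$. Then $\|P\|_{C^{0,\alpha}}\le C\tau R^3\mu^{-2\alpha}\to0$.
\end{itemize}

For $\pi=(b_i,\lambda_i)_{i\le s}\in\mathcal N^s$ let $U_i=U_{\xi_i\delta_\mu(b_i),\,\mu\lambda_i}$ and $W=\sum U_i$. Let $Z_{ik}$, $1\le k\le2n+2$, be the derivatives of $U_i$ in $(b_i,\lambda_i)$. They satisfy $|Z_{ik}|\le CU_i$. All estimates below hold as $\mu\to0$, uniformly in $\pi$ and $K$.

\textbf{Step 2: error estimates.} We have $I'(W)=-G\mathcal E$, where $\mathcal E=KW^p-\sum U_i^p$. On $\Omega_i$ we have $U_i\ge c\mu^n$, and $U_j\le C\mu^n$ for $j\ne i$. So on $\Omega_i$,
\[
\mathcal E=PU_i^p+O\big(\mu^4U_i^p+(s-1)\mu^nU_i^{p-1}\big).
\]
The $L^q(\Omega_i)$ norm of $\mu^nU_i^{p-1}$ is $O(\mu^2)$ if $n=1$, and $O(\mu^4|\log\mu|)$ if $n\ge2$. In every case the remainder is $o(\tau)$ in $L^q(\Omega_i)$. Moreover,
\[
\|PU_i^p\|_{L^q(\Omega_i)}\le C\tau\big\|(1+|\xi|)^3U^p\big\|_{L^q(B_R)}\le C\tau|\log\mu| .
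\]
Outside $\bigcup\Omega_j$ we have $|\mathcal E|\le C\sum U_j^p$, whose $L^q$ norm there is $O(\mu^{n+2})=O(\tau)$. Finally, $\|Z_{ik}\|_{L^{p+1}(\H^n\setminus\Omega_i)}=O(\mu^n)$. Together these bounds give
\begin{equation}\label{err}
\|I'(W)\|\le C\tau|\log\mu|,\qquad I'(W)[Z_{ik}]=-\frac{\tau}{p+1}\big(\pa_k\Psi(b_i,\lambda_i)+o(1)\big).
\end{equation}
We also have $I''(W)Z_{ik}=pG\big((U_i^{p-1}-KW^{p-1})Z_{ik}\big)$. The same estimates, region by region, give
\begin{equation}\label{err2}
\|I''(W)Z_{ik}\|\le C\tau|\log\mu| .
\end{equation}

\textbf{Step 3: reduction.} Let $\Pi$ be the orthogonal projection of $E$ onto the complement $E_\pi$ of the $Z_{ik}$. We claim that $\Pi I''(W)$ is uniformly invertible on $E_\pi$. It is self-adjoint, so we need only exclude a sequence $v\in E_\pi$ with $\|v\|=1$ and $\Pi I''(W)v\to0$ as $\mu\to0$.

For such a sequence, \eqref{err2} gives $I''(W)v\to0$. Also $KW^{p-1}-\sum U_i^{p-1}\to0$ in $L^{Q/2}$. Translate and dilate so that $U_i$ becomes $U$. A weak limit of $v$ then solves the linearized equation and is orthogonal to the derivatives of $U$, so it vanishes by (F2). Thus $\int U_i^{p-1}v^2\to0$ for each $i$. It follows that $\|v\|^2=p\int KW^{p-1}v^2+o(1)\to0$, a contradiction.

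On bounded sets $I''$ is H\"older continuous with exponent $\vartheta=\min\{1,p-1\}$. The contraction principle therefore gives $v_\pi\in E_\pi$, continuous in $\pi$, with $\Pi I'(W+v_\pi)=0$ and $\|v_\pi\|\le C\tau|\log\mu|$. By \eqref{err} and \eqref{err2},
\[
I'(W+v_\pi)[Z_{ik}]=I'(W)[Z_{ik}]+O\big((\tau|\log\mu|)^{1+\vartheta}\big)=-\frac\tau{p+1}\big(\pa_k\Psi(b_i,\lambda_i)+o(1)\big).
\]
By the Brouwer degree, all these quantities vanish at some $\pi\in\mathcal N^s$. Then $u=W+v_\pi$ is a nonzero critical point of $I$, and (b) holds for small $\mu$.
\end{proof}

\section{Blow up analysis and proofs of the main theorems}\label{sec5}

\subsection{Nonexistence at the threshold}

\begin{prop}\label{C2}
Let $n\ge1$ and $\var>0$. If $K$ is smooth and sufficiently $C^2$-close to $1+\var k_*$, then \eqref{main} has no solution.
\end{prop}

\begin{proof}
The poles $\pm e$ are nondegenerate critical points of $k_*$, so $K$ has critical points $a_\pm$ near them. Composing a small rotation with a small Heisenberg translation, we get a CR automorphism $\varphi$, $C^\infty$-close to the identity, with $\varphi(\pm e)=a_\pm$. Then $\psi=K\circ\varphi-1-\var k_*$ is $C^2$-small and $d\psi(\pm e)=0$.

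Let $\rho$ be the Euclidean distance to $\{\pm e\}$. Since $|Y_*|\le C\rho$, we have $|Y_*\psi|\le C\|\psi\|_{C^2}\rho^2$. By \eqref{Ystar}, $Y_*k_*\ge c\rho^2$. So $Y_*(K\circ\varphi)>0$ off the poles, and \eqref{KW} excludes solutions for $K\circ\varphi$. Solvability is invariant under CR automorphisms.
\end{proof}

\begin{prop}\label{dim3}
Let $n=1$. There is $\var\in(0,1)$ such that \eqref{main} has no solution for any smooth $K$ with $\|K-1-\var k_*\|_{\Gamma_2}<\var^2$.
\end{prop}

We use the standard consequence of Moser iteration that, in $B_2\subset\H^1$,
\begin{equation}\label{ereg}
w\ge0,\quad-\Delta_\H w\le2w^3,\quad\int_{B_2}w^4\le\var_0\qquad\Longrightarrow\qquad\sup_{B_1}w^3\le C\int_{B_2}w^3 .
\end{equation}

\begin{proof}
Suppose not. Then there are solutions $u_j$ for $K_j=1+\var_jk_j$, where $\var_j\to0$ and $k_j\to k_*$ in $\Gamma_2$. In particular $k_j\to k_*$ in $C^1$. Integrating the equation gives $\max u_j\ge c$. If a subsequence of $u_j$ is bounded, a further subsequence converges uniformly to some $u\not\equiv0$. Then \eqref{KW} gives $\int Y_*(k_*)u^4=0$, contrary to \eqref{Ystar}. So $\max u_j\to\infty$.

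Let $a_j$ be a maximum point of $u_j$. We may assume that $a_j\to a$ and that the charts $\Cay_{a_j}$ converge to $\Cay_a$. Put
\[
v=\mu\big(\Lambda\cdot u_j\circ\Cay_{a_j}\big)\circ\delta_\mu,\qquad\hat k_j=k_j\circ\Cay_{a_j},\qquad\hat K=1+\var_j\hat k_j\circ\delta_\mu,
\]
where $\mu=\mu_j\to0$ is chosen so that $v(0)=U(0)$. Then $v=G(\hat Kv^3)$ and $v\le U(0)$. By subelliptic estimates and (F4), $v\to U$ locally uniformly.

The horizontal derivatives of $\hat k_j$ of order at most two, and hence $T\hat k_j$, are uniformly bounded on $\H^1$. We use the right-invariant fields $\bar X=X-4yT$ and $\bar Y=Y+4xT$, and the dilation field $\X=xX+yY+2tT$. With $b=\nabla_\H\hat K(0)$,
\begin{equation}\label{taylor}
(\bar X\hat K,\bar Y\hat K)=b+O(\var_j\mu^2|\xi|),\qquad\X\hat K=b\cdot(x,y)+O(\var_j\mu^2|\xi|^2).
\end{equation}

\textbf{Step 1: a local Pohozaev estimate.} Let $R\le1/\mu$ be the largest radius with $v\le2U$ on $B_R$, and let $r=R/2$. Then $r\to\infty$. Let $\chi$ be the dilate by $r$ of a fixed cutoff, with $\chi=1$ on $B_{r/2}$ and support in $B_r$. Write
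\[
v=Gf+h,\qquad f=\chi\hat Kv^3,\qquad h=G\big((1-\chi)\hat Kv^3\big)\ge0 .
\]
On $B_{2r}$ we have $\Delta_\H h=O(r^{-6})$. By interior estimates for $v$, the horizontal gradient of $\Delta_\H h$ is $O(r^{-7})$ on $B_{7r/4}$. The Harnack inequality and the Schauder estimates give
\begin{equation}\label{hest}
r|\nabla_\H h|+r^2|Th|\le C\big(h(0)+r^{-4}\big)\quad\text{on }B_r .
\end{equation}
The energy is invariant under translations and dilations, so $\int f\,\bar XGf=\int f\,(\X+1)Gf=0$. Integrating by parts, we get
\[
-\frac14\int\bar X(\chi\hat K)v^4=\int f\,\bar Xh,\qquad-\frac14\int\X(\chi\hat K)v^4=\int f\,(\X+1)h .
\]
The first identity also holds for $\bar Y$. Insert \eqref{taylor}, \eqref{hest} and $v\le2U$, and note that $\int f\to\int U^3$. The result is
\[
|b|\le C\big(\var_j\mu^2+r^{-5}+h(0)/r\big),\qquad h(0)\le C\big(|b|+\var_j\mu^2+r^{-4}+h(0)/r\big).
\]
Hence $h(0)\le C(\var_j\mu^2+r^{-4})$. Since $\mu r\le1$ and $\var_j\to0$,
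\begin{equation}\label{tail}
\int_{|\eta|>r}|\eta|^{-2}v^3\le Ch(0)=o(r^{-2}).
\end{equation}

\textbf{Step 2: $v\le CU$ on $\H^1$.} Let $|\xi|=R$. By \eqref{tail} and the boundedness of $v$, the integrals of $v^3$ and $v^4$ over $B(\xi,r/2)$ tend to zero. After rescaling, \eqref{ereg} gives $v^3=o(r^{-4})$ on $B(\xi,r/4)$. For $\eta$ outside this ball and outside $B_r$ we have $G(\xi,\eta)\le C|\eta|^{-2}$. By \eqref{tail} and dominated convergence,
\[
v(\xi)=\int_{B_r}G(\xi,\eta)\hat Kv^3\,d\eta+o(r^{-2})=(1+o(1))U(\xi),
\]
uniformly for $|\xi|=R$. The maximality of $R$ forces $R=1/\mu$ for large $j$.

On the sphere, \eqref{tail} now says that $\int u_j^3=o(\mu)$ outside $\Cay_{a_j}(B_{1/2})$. Since $u_j\le C/\mu$, the integral of $u_j^4$ over this region tends to zero. By \eqref{ereg}, $u_j^3\le C\mu$ outside $\Cay_{a_j}(B_{3/4})$. The bound $v\le2U$ on $B_{1/\mu}$ also gives $\int_\S u_j^3\le C\mu$. Green's formula then yields $u_j\le C\mu$ outside $\Cay_{a_j}(B_1)$. This means that $v\le CU$ on $\H^1\setminus B_{1/\mu}$ as well.

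\textbf{Step 3: the global identities.} By \eqref{KW}, $\int Z(\hat k_j\circ\delta_\mu)v^4=0$ for $Z=T,\bar X,\bar Y,\X$. Step 2 allows us to use dominated convergence. The identity for $T$ gives $T\hat k_j(0)\to0$. Those for $\bar X$ and $\bar Y$ give $\nabla_\H\hat k_j(0)=O(\mu)$. So $a$ is a critical point of $k_*$. Hence $a=\pm e$ and $k_*\circ\Cay_a=\pm(1-2|z|^2)+O(|\xi|^4)$.

Since $k_j\to k_*$ in $\Gamma_2$,
\[
\mu^{-2}\X(\hat k_j\circ\delta_\mu)=\mu^{-1}\nabla_\H\hat k_j(0)\cdot(x,y)\mp4|z|^2+o(1),
\]
where the $o(1)$ is pointwise and is dominated by $C|\xi|^2$. The coefficient of the linear term is bounded, and $\int zv^4\to\int zU^4=0$. The identity for $\X$ therefore gives $\int|z|^2U^4=0$, which is false.
\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of Theorem \ref{thm2}]
Normalize $K_0(a_0)=1$. Let $\chi_\rho$ be a Euclidean cutoff of radius $\rho$ equal to $1$ near $a_0$, and put $K_1=K_0+\chi_\rho(1-K_0)$. Then $K_1=1$ near $a_0$, and $\|K_1-K_0\|_{C^0}\to0$ as $\rho\to0$. If $K_0$ is smooth near $a_0$, Taylor's formula and interpolation give
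\begin{equation}\label{flat}
\|K_1-K_0\|_{C^{0,\alpha}}\le C\rho^{1-\alpha},\qquad\text{and}\quad\|K_1-K_0\|_{C^{1,\alpha}}\le C\rho^{1-\alpha}\ \text{ if }dK_0(a_0)=0 .
\end{equation}
Fix a small $\rho$. In a Cayley chart at $a_0$, choose disjoint balls $O_1,O_2,\dots$ inside a small ball where $K_1=1$. Let $(s_j)$ take every positive integer value infinitely often.

Apply Proposition \ref{glue} in $O_j$, with $s=s_j$, $l=j$, $M=\|K_1\|_\infty+2$ and $\delta=2^{-j}\var'$ for a small $\var'>0$. Call the resulting perturbation $P_j$, and put $K=K_1+\sum P_j$. The series converges in $C^{0,\alpha}$ to a function of norm at most $C\var'$. It converges in $C^\infty$ if $n\ge2$.

Since $K=1+P_j$ on $O_j$, we obtain a solution $u_j$ for every $j$. Along the indices with $s_j=s$, these solutions have the stated form. Their mass concentrates in the disjoint sets $O_j$, so infinitely many of them are distinct.
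\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(ii) Every smooth vector field on $\S$ is a combination of horizontal fields and their commutators. So $\|\cdot\|_{C^2}\le C\|\cdot\|_{\Gamma_4}$, and Proposition \ref{C2} proves (ii) for $n\ge2$. For $n=1$ use Proposition \ref{dim3} together with $\|\cdot\|_{\Gamma_2}\le C\|\cdot\|_{C^2}$.

(i) \textbf{Case 1: $\beta<2$.} Increase $\alpha$ so that $\beta\le1+\alpha$. Then the $C^{1,\alpha}$ norm controls the $\Gamma_\beta$ norm. Repeat the proof of Theorem \ref{thm2} with $a_0$ a maximum point of $K_0$ and with all $s_j=1$. The series $\sum P_j$ converges in $C^\infty$ and is small in $C^2$. By \eqref{flat}, $K$ is smooth and $C^{1,\alpha}$-close to $K_0$, and it has infinitely many solutions. By Proposition \ref{glue}(b), solutions concentrated in any finite number of the balls $O_j$ persist under $C^0$-small changes of $K$.

\textbf{Case 2: $n\ge2$ and $2\le\beta<4$.} After a $C^\infty$-small change, we may assume that $K_0$ is a Morse function. Normalize $\max K_0=1$ and use a Cayley chart at a maximum point. The matrix $\pa_z^2K_0(0)$ is negative definite. So near $0$ the equation $\pa_zK_0=0$ defines a smooth curve $z=\psi(t)$ with $\psi(0)=0$. Writing $k(t)=K_0(\psi(t),t)$, we have
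\[
k(t)=1+O(t^2),\qquad K_0(z,t)\le k(t)-c|z-\psi(t)|^2 .
\]

Fix a smooth function $\vartheta$ with $\vartheta=0$ on $[-1,1]$ and $t\vartheta'(t)>0$ for $|t|>1$. Fix $\chi\in C_c^\infty(\H^n)$ equal to $1$ on $\{|z|\le1,\ |t|\le3\}$. For small $\ell>0$ put
\[
P(z,t)=\chi\big(z/\sqrt\ell,\,t/\ell\big)\big(1-k(t)+\ell^2\vartheta(t/\ell)\big),\qquad K_1=K_0+P .
\]
The functions $\ell^{-2}P\circ\delta_{\sqrt\ell}$ have a common compact support and are bounded in $C^\infty$. Hence the horizontal derivatives of $P$ of order $j$ are $O(\ell^{2-j/2})$, and its Euclidean derivatives of order $j$ are $O(\ell^{2-j})$. By interpolation,
\[
\|P\|_{\Gamma_\beta}\le C\ell^{2-\beta/2},\qquad\|P\|_{C^{1,\alpha}}\le C\ell^{1-\alpha}.
\]
Fix $\ell$ so that both are small.

On the closure of $\mathcal O=\{|t|<3\ell,\ |z-\psi(t)|<\ell\}$ we have
\[
K_1=1+\ell^2\vartheta(t/\ell)+\big(K_0(z,t)-k(t)\big).
\]
So $K_1$ satisfies $(K_1)$ and $(K_2)$ in the coordinates $(z-\psi(t),t/\ell)$. Its critical points in $\overline{\mathcal O}$ form the arc $\{z=\psi(t),\ |t|\le\ell\}$, on which $K_1=1$.

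It remains to arrange $(K_3)$. Let $\chi'$ be smooth, zero near $\Sigma=\{z=\psi(t),\ |t|\le2\ell\}$, and equal to $1$ outside $\mathcal O$. Add to $K_1$ the product of $\chi'$ with a small generic real linear function on $\mathbb C^{n+1}$. This creates no new critical points in $\overline{\mathcal O}$. By Sard's theorem, the critical points outside $\mathcal O$ become nondegenerate, so there are finitely many of them.

Near each such point $a$ with positive value, add a small multiple of a cutoff equal to $1$ near $a$, so that the $(-n)$-th power of the value at $a$ becomes rational. This does not change the critical set. All these changes are arbitrarily small in $C^\infty$, and they vanish near $\Sigma$.

The resulting function $K$ satisfies $(K_1)$--$(K_3)$, after decreasing $c_0$ if necessary. Theorem \ref{thm3} gives infinitely many solutions. Since $\|\cdot\|_{C^1}\le C\|\cdot\|_{\Gamma_\beta}$ for $\beta\ge2$, it also gives the required neighborhoods.
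\end{proof}

\end{document}
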